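\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincorollary}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\loss}{loss}

\title[Finite isotropy and the column number problem]{Maximal finite isotropy groups and applications to the column number problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

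\begin{abstract}
Heller proved in 1957 that a unimodular matrix of rank $r$ has at most $\binom{r+1}{2}$ pairwise non-parallel columns. For integer matrices whose maximal minors are bounded by $\Delta$, we prove the bounds $\Delta r^2$ and $\binom{r+1}{2}+O(r\Delta\log^{40}2\Delta)$ for all $r$ and $\Delta$, the error term being optimal up to the logarithmic factor. We also determine, in every rank, the maximal size of a simple complex-representable matroid without a long line as a minor. The main tool is a reduction to torus representations with connected isotropy groups, applied to each isotypical component of a maximal finite isotropy group.
\end{abstract}
\maketitle

An integer matrix with $r$ rows and rank $r$ is called \emph{$\Delta$-modular} if all of its $r\times r$ minors have absolute value at most $\Delta$. These matrices are a central object in integer programming. The unimodular case $\Delta=1$ is well understood, but for larger $\Delta$ even their size is not known. The \emph{column number problem} asks for the maximal number $c(\Delta,r)$ of non-zero, pairwise non-parallel columns of such a matrix.

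Heller \cite{Heller} showed that $c(1,r)=\binom{r+1}{2}$. Glanzer, Weismantel and Zenklusen \cite{GWZ} found a bound that is quadratic in $r$ and quasi-polynomial in $\Delta$. Lee, Paat, Stallknecht and Xu \cite{LPSX} proved
\begin{equation}\label{eq:lower}
\binom{r+1}{2}+(\Delta-1)(r-1)\;\le\; c(\Delta,r)\;\le\;\binom{r+1}{2}\Delta^2 \tag{$*$}
\end{equation}
and conjectured that their examples are extremal. Averkov and Schymura \cite{AS} disproved the exact form of this conjecture for $\Delta\in\{4,8,16\}$. They also obtained the bound $O(r^4\Delta)$ and asked whether the exponent four can be lowered. For $r$ sufficiently large in terms of $\Delta$, Paat, Stallknecht, Walsh and Xu \cite{PSWX} proved $c(\Delta,r)\le\binom{r+1}{2}+80\Delta^7r$, building on \cite{GNW}.

Our first result shows that the lower bound in \eqref{eq:lower} is correct up to a polylogarithmic factor in its second term. Throughout, $\log$ is taken to base two.

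\begin{main}\label{thm:main}
There is an absolute constant $C$ such that, for all $r,\Delta\ge1$,
\[
c(\Delta,r)\le\binom{r+1}{2}+C\,r\Delta\log^{40}(2\Delta).
\]
\end{main}

In particular, Heller's bound remains asymptotically valid for $\Delta=o(r/\log^{40}r)$, while by \eqref{eq:lower} it fails once $\Delta$ is proportional to $r$. We have not optimized the exponent $40$, and we do not know whether the logarithmic factor can be removed.

The columns can be read as the weights of a representation of the torus $\gT^r$. The common kernel of $r$ independent weights is an isotropy group whose order is the absolute value of their determinant. Hence $\Delta$-modularity means that all finite isotropy groups have order at most $\Delta$. Parallel weights turn out to contribute little.

\begin{maincorollary}\label{cor:torus}
A $\Delta$-modular matrix of rank $r$ has at most
\[
r^2+O\bigl(r\Delta\log^{40}(2\Delta)\bigr)
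\]
distinct columns. The same bound holds for the number of distinct weights of a faithful unitary representation of $\gT^r$ whose finite isotropy groups have order at most $\Delta$.
\end{maincorollary}

The column number problem has a counterpart without lattices, in which one bounds the number of points in every quotient of rank two. We solve this problem exactly.

\begin{main}\label{thm:lines}
Let $k\ge1$. A simple matroid of rank $r$ that is representable in characteristic zero and has no $U_{2,k+3}$-minor has at most $k\binom r2+r$ elements.
\end{main}

Here $U_{2,k+3}$ is the line with $k+3$ points. Equality holds for all $k$ and $r$ for the Dowling geometry, which consists of the vectors $e_i$ and $e_i-\zeta e_j$ in $\C^r$ with $i<j$ and $\zeta^k=1$. Geelen, Nelson and Walsh \cite{GNW} proved the bound for $r$ sufficiently large in terms of $k$. For unrestricted $r$ and $k$, the best bound known to us was $O(r^4k)$, due to Dadush, Eisenbrand, Pinchasi, Rothvoss and Singer \cite{DEPRS}. The case $r=3$ corresponds to the known bound in the weak Dirac problem (see \cite{Han}). Theorem~\ref{thm:lines} answers the question of Averkov and Schymura with the best possible exponent.

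\begin{maincorollary}\label{cor:quadratic}
For all $r,\Delta\ge1$, we have $c(\Delta,r)\le(2\Delta-1)\binom r2+r\le\Delta r^2$. Moreover, a $\Delta$-modular matrix of rank $r$ has fewer than $2c(\Delta,r)+8\Delta$ distinct columns.
\end{maincorollary}

The proof of Theorem~\ref{thm:main} starts from an idea that Kennard, Wiemeler and Wilking \cite[Section 2]{KWW} used in their work on the Hopf conjecture. They pass to the fixed-point set of a maximal finite isotropy group $\gF$. The induced representation has connected isotropy groups, so its weights are unimodular, and this forces a rigidity that does not depend on the dimension. To count all weights we must also control the other isotypical components of $\gF$. These correspond to the residue classes modulo a sublattice of maximal index, which were also considered in \cite{AS}. Our main new observation is that, when dependencies are short, each of them is a small perturbation of a unimodular system outside a bounded number of coordinates.

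To make this precise, write $\Delta(A)$ for the largest absolute value of a maximal minor of $A$, and put
\[
\Lambda(A)=\max_{v_0,\ldots,v_r}\ \sum_{i=0}^r\bigl|\det(v_0,\ldots,v_{i-1},v_{i+1},\ldots,v_r)\bigr|,
\]
where the $v_i$ are columns of $A$, not necessarily distinct. In the next two statements, $A$ is an integer matrix with $r$ rows and rank $r$ whose $n$ columns are primitive and pairwise non-parallel.

\begin{main}[Reduction to connected isotropy]\label{thm:reduction}
If $\Lambda(A)\le\kappa\Delta(A)$ for an integer $\kappa\ge2$, then $n\le C\kappa^{19}\,r\Delta(A)$ for an absolute constant $C$.
\end{main}

For the matrix of a graph with a cycle, $\Lambda$ is the length of a longest cycle. The following by-product of the proof is therefore an analogue for integer matrices of the Erd\H{o}s--Gallai theorem \cite{EG}.

\begin{main}\label{thm:circuits}
We have $n\le C\,r\Lambda(A)\log^{38}\Lambda(A)$ for an absolute constant $C$.
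\end{main}

Two further tools are taken from earlier work. The first is the rescaling of a set of vectors to isotropic position, which was used for Sylvester--Gallai problems in \cite{DSW,DGOS} and for excluded lines in \cite{DEPRS}. The sharp inequality behind Proposition~\ref{pro:loss}~a) is, for semistable arrangements, due to de Borbon and Panov \cite{dBP}. We need it for arbitrary configurations, together with a version localized at the complement of a hyperplane, so we include a proof. The second is the fact that dependent lines through a common point, so-called spikes, force large determinants (see \cite{GNW,PSWX}).

\begin{center}{\small
\begin{minipage}{12.8cm}
\begin{itemize}
\item[\ref{sec:prelim}.] Preliminaries\dotfill\pageref{sec:prelim}
\item[\ref{sec:lines}.] Proof of the bound for excluded lines\dotfill\pageref{sec:lines}
\item[\ref{sec:dense}.] Dense minors of small rank\dotfill\pageref{sec:dense}
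\item[\ref{sec:reduction}.] Proof of the reduction theorem\dotfill\pageref{sec:reduction}
\item[\ref{sec:main}.] Proof of Theorem~\ref{thm:main}\dotfill\pageref{sec:main}
\end{itemize}
\end{minipage}}
\end{center}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:lines}, we find a point whose contraction destroys few other points, and we deduce Theorem~\ref{thm:lines} and Corollary~\ref{cor:quadratic}. In Section~\ref{sec:dense}, we show that the rank can be brought below $\Lambda(A)$ while the ratio $n/r$ drops by a factor of at most four. Section~\ref{sec:reduction} contains the proof of Theorem~\ref{thm:reduction}.

Theorems~\ref{thm:main} and~\ref{thm:circuits} are proved together in Section~\ref{sec:main}. Each of the two estimates implies the other with a small loss. This circle closes if $\Delta(A)$ is much smaller than $\Lambda(A)$, and Theorem~\ref{thm:reduction} covers the remaining case. Corollary~\ref{cor:torus} follows at once from Theorem~\ref{thm:main} and Corollary~\ref{cor:quadratic}.

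\section{Preliminaries}\label{sec:prelim}

Replacing a column by the primitive vector in its direction does not increase the absolute value of any minor. We may therefore work with the following objects.

\begin{definition}
A \emph{configuration} of rank $r$ is a finite set $A$ of pairwise non-parallel primitive vectors in a lattice $\Gamma\cong\Z^r$ that spans $\Gamma\otimes\Q$. Its elements are called \emph{points}, and its \emph{density} is $|A|/r$. A \emph{flat} is a subspace spanned by points, a \emph{line} is a two-dimensional flat, and a \emph{circuit} is a minimal dependent set.

A subset of $A$ with span $F$ is regarded as a configuration in $\Gamma\cap F$. For a flat $F$, the \emph{contraction} $A/F$ is obtained by projecting $A\setminus F$ to $\Gamma/(\Gamma\cap F)$ and choosing one primitive vector in each direction that occurs. A \emph{minor} of $A$ is a subset of a contraction.
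\end{definition}

The invariants $\Delta(A)$ and $\Lambda(A)$ are computed in a basis of $\Gamma$. The empty configuration has rank zero and $\Delta=1$. Density and $\Lambda$ are only used in positive rank.

\begin{lemma}\label{lem:minor}
Let $A$ be a configuration.
\begin{enumerate}
\item[a)] For every flat $F$, we have $\Delta(A\cap F)\,\Delta(A/F)\le\Delta(A)$.
\item[b)] Neither $\Delta$ nor $\Lambda$ increases when passing to a minor.
\item[c)] We have $2\Delta(A)\le\Lambda(A)$, and every circuit has at most $\Lambda(A)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $r$ vectors of which the first $\dim F$ lie in $F$. Their determinant is the product of a determinant in $\Gamma\cap F$ and a determinant in $\Gamma/(\Gamma\cap F)$. This gives a). It also gives b), once we complete a tuple in $F$ by lifts of a basis of $A/F$, or the lifts of a tuple in $A/F$ by a basis of $A\cap F$. For the first part of c), repeat one vector of a basis of maximal determinant. For the second, note that omitting any element of a circuit leaves a basis of its span.
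\end{proof}

Let $q_L$ denote the number of points on a line $L$. The points of $A/a$ correspond to the lines through the point $a$. Hence the number of points lost by contracting $a$ is
\begin{equation}\label{eq:loss}
\loss(a):=|A|-|A/a|=1+\sum_{L\ni a}(q_L-2).
\end{equation}
Flats, lines, contractions and \eqref{eq:loss} make equal sense for a finite spanning set of non-zero, pairwise non-parallel vectors in a complex vector space. We call such a set a \emph{complex configuration}.

We use two known theorems. The first is due to Heller \cite{Heller}. A proof in the language of connected isotropy groups is given in \cite[Section 2]{KWW}.

\begin{theorem}[Heller]\label{thm:heller}
A configuration of rank $r$ with $\Delta=1$ has at most $\binom{r+1}{2}$ points.
\end{theorem}

The second is the Kempf--Ness theorem \cite{KN} for stable tuples of points in projective space. Its real version is known from the work of Barthe and Forster \cite{Barthe,Forster}.

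\begin{theorem}[Isotropic position]\label{thm:isotropic}
Let $b_1,\ldots,b_n\in\C^s$ be non-zero vectors, possibly with repetitions. Assume that every subspace $0\ne U\ne\C^s$ contains fewer than $\frac ns\dim U$ of them. Then there is a Hermitian inner product such that
\[
\sum_{j=1}^n\frac{|\inner{v,b_j}|^2}{\|b_j\|^2}=\frac ns\,\|v\|^2\qquad\text{for all }v\in\C^s.
\]
\end{theorem}

Finally, we need a crude bound for a single residue class. Averkov and Schymura \cite{AS} obtain a better exponent by the same method of Sauer and Shelah.

\begin{lemma}\label{lem:class}
Let $Y\subseteq\R^m$ be a set of vectors that are congruent modulo $\Z^m$. If all minors of all orders of the matrix with columns $Y$ have absolute value at most one, then $|Y|\le(3m+1)^6$.
\end{lemma}

\begin{proof}
Each coordinate takes at most three values. We say that a set \emph{has a $d$-box} if its projection to some $d$ coordinates contains a product of two-element sets.

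We claim that a subset $Y$ of a product of $m$ three-element sets without a $(d+1)$-box has at most $(3m+1)^d$ elements. This is clear if $d=0$ or $m=0$. Otherwise, let $Y'$ be the projection that forgets the last coordinate. For each of the three pairs $\{\alpha,\beta\}$ of last coordinates, let $Y_{\alpha\beta}\subseteq Y'$ consist of the points that have both extensions in $Y$. Then $Y_{\alpha\beta}$ has no $d$-box, so by induction
\[
|Y|\le|Y'|+\sum|Y_{\alpha\beta}|\le(3m-2)^d+3(3m-2)^{d-1}\le(3m+1)^d.
\]

It remains to exclude a $7$-box. Its sides would have length at least one. A Hadamard matrix of order eight with first row $(1,\ldots,1)$ selects eight of its vertices $y_0,\ldots,y_7$ such that the matrix with columns $(1,y_i)$ has determinant at least $8^4/2^7=32$ in absolute value. Expanding along the first row bounds the same determinant by $8$, a contradiction.
\end{proof}

\section{Proof of the bound for excluded lines}\label{sec:lines}

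The main result of this section is the following. Part a) implies Theorem~\ref{thm:lines}, and part b) is used in the next section.

\begin{proposition}\label{pro:loss}
Let $A$ be a complex configuration of rank $r\ge1$ with $n$ points.
\begin{enumerate}
\item[a)] Some point $a$ satisfies $\loss(a)\le\frac{2n}{r}-1$.
\item[b)] Let $h$ be the maximal density of $A\cap F$ over all non-zero flats $F$. For every hyperplane $H$, some point $a\notin H$ satisfies $\loss(a)\le4h$.
\end{enumerate}
\end{proposition}

\subsection{Points with small loss}
We prove Proposition~\ref{pro:loss}. Define subspaces $0=E_0\subset E_1\subset\cdots\subset E_p=\C^r$ as follows. Given $E_{i-1}$, choose $E_i\supsetneq E_{i-1}$ such that
\[
h_i=\frac{|A_i|}{\dim E_i/E_{i-1}},\qquad\text{where }A_i=A\cap(E_i\setminus E_{i-1}),
\]
is maximal, and such that $\dim E_i$ is minimal subject to this. Maximality implies $h=h_1\ge\cdots\ge h_p$. Since $n/r$ is a weighted mean of the $h_i$, we have $h_p\le n/r$.

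By the minimality of $\dim E_i$, Theorem~\ref{thm:isotropic} applies to the images in $E_i/E_{i-1}$ of the points of $A_i$. We endow $\bigoplus_iE_i/E_{i-1}$ with the orthogonal sum of the resulting inner products. For $a\in A_i$, let $\hat a$ be the image of $a$ in the $i$-th summand, scaled to length one. Putting $g(a,b)=|\inner{\hat a,\hat b}|^2$, we have
\begin{equation}\label{eq:frame}
\sum_{b\in A\setminus\{a\}}g(a,b)=h_i-1\qquad\text{for }a\in A_i.
\end{equation}

\noindent\textbf{Claim.} Let $L$ be a line with $q$ points, and let $i$ be minimal with $L\subseteq E_i$. Then
\[
q(q-2)\le2\sum_{a,b\in L\cap A_i,\ a\ne b}g(a,b),
\]
where the sum is over ordered pairs.

\smallskip
If $L\cap E_{i-1}=0$, then all $q$ points lie in $A_i$. The Gram matrix of their unit vectors has rank two and trace $q$, so the squares of the absolute values of its entries add up to at least $q^2/2$. Subtracting the diagonal gives the claim. If $L\cap E_{i-1}\neq0$, then at least $q-1$ of the points lie in $A_i$, and their unit vectors are parallel. The sum is then at least $(q-1)(q-2)\ge q(q-2)/2$.

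For a), we apply the claim to the lines that meet $A_p$. Two points lie on only one line, so \eqref{eq:loss} and \eqref{eq:frame} give
\[
\sum_{a\in A_p}(\loss(a)-1)\le\sum_{L\cap A_p\ne\varnothing}q_L(q_L-2)\le2|A_p|(h_p-1).
\]
Thus some $a\in A_p$ has $\loss(a)\le2h_p-1\le\frac{2n}r-1$.

For b), put $S=A\setminus H$. A line that meets $S$ has at most one point outside $S$, so each pair of its points has a member in $S$. Therefore
\[
\sum_{a\in S}(\loss(a)-1)\le\sum_{L\cap S\ne\varnothing}q_L(q_L-2)\le4\sum_{a\in S}\sum_{b\ne a}g(a,b)\le4|S|(h-1),
\]
and b) follows.

\subsection{Proof of Theorem~\ref{thm:lines}}
The entries of a representing matrix generate a field that embeds in $\C$. We may thus consider a complex configuration $A$ with $n$ points, and we may assume $r\ge2$. If $r\ge3$, the point $a$ from Proposition~\ref{pro:loss}~a) satisfies
\[
|A/a|-(r-1)\ge n-\frac{2n}r-r+2=\frac{r-2}{r}\,(n-r).
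\]
Since $\binom{r-1}{2}=\frac{r-2}r\binom r2$, the ratio $(n-r)/\binom r2$ does not decrease when we pass from $A$ to $A/a$. After $r-2$ steps we reach a contraction of rank two with at least $2+(n-r)/\binom r2$ points. By assumption this number is at most $k+2$, which proves the theorem.

\subsection{Proof of Corollary~\ref{cor:quadratic}}
By Bertrand's postulate, there is a prime $p$ with $\Delta<p\le2\Delta$. The points of a $\Delta$-modular configuration of rank two remain pairwise non-parallel modulo $p$, so there are at most $p+1\le2\Delta+1$ of them. By Lemma~\ref{lem:minor}, Theorem~\ref{thm:lines} applies with $k=2\Delta-1$. This gives the first statement.

Now consider an arbitrary $\Delta$-modular matrix of rank $r$. For $t\ge1$, let $B_t$ consist of one primitive vector $v$ from each direction that contains a column $jv$ with $|j|\ge t$. The number of distinct columns is at most $1+2\sum_t|B_t|$, and $|B_1|\le c(\Delta,r)$.

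Suppose that $t\ge2$ and that $B_t$ has rank $s\ge1$. As in Lemma~\ref{lem:minor}, we have $t^s\Delta(B_t)\le\Delta$. If $s=1$, then $|B_t|=1$ and $t\le\Delta$. If $s\ge2$, the first statement gives $|B_t|\le s^2\Delta/t^s\le\frac92\Delta/t^2$. Hence $\sum_{t\ge2}|B_t|\le(\Delta-1)+3\Delta$, and the second statement follows.

\section{Dense minors of small rank}\label{sec:dense}

The next proof enlarges a circuit by means of three-point lines for as long as possible. A similar device is used in \cite[Section 2.4]{KWW} for sparse subsets of $\Z_2$-vector spaces.

\begin{proposition}\label{pro:dense}
A configuration $A$ of density $h$ has a minor of density at least $h/4$ and of rank at most $\Lambda(A)-1$.
\end{proposition}

\begin{proof}
Let $B$ be a contraction of $A$ of minimal positive rank among those of density at least $h$. If $B$ has rank one, we are done. Otherwise, minimality implies $\loss(a)>h$ for all $a\in B$.

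By a \emph{ladder} we mean a chain of flats $0=F_0\subset F_1\subset\cdots\subset F_t$ of $B$ with $\dim F_j=j$ such that, for $2\le j\le t$, there are points $b_j,c_j\in F_j\setminus F_{j-1}$ that are linearly independent modulo $F_{j-2}$. Any point gives a ladder with $t=1$. We choose a ladder with $t$ maximal.

\smallskip\noindent\textbf{Claim 1.} We have $t+1\le\Lambda(A)$.

\smallskip
We may assume $t\ge2$. Some combination $v_{t-1}$ of $b_t$ and $c_t$ with non-zero coefficients lies in $F_{t-1}$, and it does not lie in $F_{t-2}$. Suppose $v_j\in F_j\setminus F_{j-1}$ is given, with $j\ge2$. There are $\beta,\gamma\ne0$ such that $v_j-\beta b_j$ and $v_j-\gamma c_j$ lie in $F_{j-1}$. Their difference is not in $F_{j-2}$, so one of them is not in $F_{j-2}$. We call it $v_{j-1}$. Finally, $v_1$ is a non-zero multiple of the point in $F_1$.

We have found a relation with non-zero coefficients among $t+1$ points that span $F_t$. These points form a circuit, and the claim follows from Lemma~\ref{lem:minor}.

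\smallskip\noindent\textbf{Claim 2.} If a line $L$ has at least three points and contains a point $a\in F_t\setminus F_{t-1}$, then $L\subseteq F_t$.

\smallskip
Otherwise $L\cap F_t$ is spanned by $a$, and so $L\cap F_{t-1}=0$. Two further points of $L$ are then independent modulo $F_{t-1}$, and $F_{t+1}=F_t+L$ extends the ladder.

By Claim 2 and \eqref{eq:loss}, every point of $F_t\setminus F_{t-1}$ has the same loss in $B\cap F_t$ as in $B$. We apply Proposition~\ref{pro:loss}~b) to $B\cap F_t$ and the hyperplane $F_{t-1}$. It shows that some flat inside $F_t$ has density greater than $h/4$.
\end{proof}

Together with Heller's theorem, this gives the bound we need in the case of connected isotropy groups.

\begin{lemma}\label{lem:unimodular}
A configuration $A$ of rank $r$ with $\Delta(A)=1$ has at most $2r\Lambda(A)$ points.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:heller}, a minor of rank $t\le\Lambda(A)-1$ has density at most $\Lambda(A)/2$.
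\end{proof}

\section{Proof of the reduction theorem}\label{sec:reduction}

We prove Theorem~\ref{thm:reduction}. Put $\Delta=\Delta(A)$, and choose points $e_1,\ldots,e_r$ with determinant $\pm\Delta$. Their common kernel is a finite isotropy group of maximal order. We take these points as a coordinate basis, so that $\Gamma$ contains $\Z^r$ with index $\Delta$. In these coordinates the following hold.
\begin{enumerate}
\item[(i)] All minors of $A$, of all orders, have absolute value at most one.
\item[(ii)] For any $r+1$ points, the absolute values of the maximal minors add up to at most $\kappa$.
\end{enumerate}
It suffices to show that each non-empty residue class $X=A\cap(\tau+\Z^r)$ has at most $C\kappa^{19}r$ points.

\subsection{Rounding a residue class}
We choose $\tau\in[-\frac12,\frac12]^r$. For $x\in X$ we have $|\tau_i|\le|x_i|$. Applying (ii) to $e_1,\ldots,e_r,x$ therefore gives $\sum|\tau_i|\le\kappa$. Put
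\[
c=2\kappa,\qquad\varepsilon=\frac1{8c^2},\qquad I_0=\{i:|\tau_i|>\varepsilon\}.
\]
Then $m=|I_0|$ is at most $32\kappa^3$. We delete the coordinates in $I_0$, and we write $x'$ and $\tau'$ for the resulting vectors of length $s=r-m$. Let $X'$ be the matrix with columns $x'$, and let $Z$ be the integer matrix with columns $x'-\tau'$, where $x$ runs through $X$.

By adjoining the points $e_i$ with $i\in I_0$, we see that (i) and (ii) also hold for the matrix $[I\,|\,X']$, with $s$ in place of $r$. The following lemma is the heart of the proof. Recall that a matrix is \emph{totally unimodular} if all of its minors lie in $\{0,\pm1\}$.

\begin{lemma}\label{lem:rounding}
The matrix $[I\,|\,Z]$ is totally unimodular, and each circuit among its columns has at most $c$ elements.
\end{lemma}

\begin{proof}
Suppose not, and let $J$ be a minimal set of columns of $Z$ such that the statement fails for $[I\,|\,Z_J]$. Put $k=|J|$. By minimality, all minors of $Z_J$ of order less than $k$ lie in $\{0,\pm1\}$. We first show that $k$ is small, and then that the failure would be visible in $X'$.

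\smallskip\noindent\textbf{Step 1.} If $k\ge2$, there is a set $R$ of $k-1$ rows such that the columns in $J$, restricted to $R$, form a circuit.

\smallskip
Assume first that $Z_J$ has a $k\times k$ submatrix $Y$ with $|\det Y|\ge2$. The adjugate of $Y$ is invertible and has entries in $\{0,\pm1\}$. By Jacobi's identity, its $2\times2$ minors are divisible by $\det Y$. If it had a zero entry, then non-zero entries in the same row and in the same column would give a $2\times2$ minor equal to $\pm1$. Hence all cofactors of $Y$ are non-zero, and any $k-1$ rows of $Y$ will do.

Otherwise $[I\,|\,Z_J]$ has a circuit with more than $c$ elements. By minimality, it contains $J$. Remove one element of $J$ from it, and extend the rest to a basis by unit vectors. The $k-1$ rows whose unit vectors do not occur in this basis have the required property.

\smallskip\noindent\textbf{Step 2.} We have $k\le2c$.

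\smallskip
We may assume $k\ge2$. Let $y_j$, for $j\in J$, be the restrictions to $R$. Together with the unit vectors of $\Q^R$ they form a totally unimodular matrix. After changing signs of columns, which does not affect circuits, we thus have $\sum_jy_j=0$.

Fix $i\in R$ and write $e_i=\sum_j\beta_jy_j$ with $\min_j\beta_j=0$. By Cramer's rule, all $\beta_j$ lie in $\{0,1\}$. Hence there is a partition of $J$ into non-empty sets $J_0$ and $J_1$ with
\[
e_i=\sum_{j\in J_1}y_j=-\sum_{j\in J_0}y_j.
\]
For $\nu\in\{0,1\}$, the columns in $J_\nu$ and the unit vectors in the support of their sum satisfy a relation with non-zero coefficients. They become independent once $e_i$ is removed, because the $y_j$ with $j\in J_\nu$ are independent. So they form a circuit of $[I\,|\,Z_{J_\nu}]$. Minimality gives $|J_\nu|\le c$, and Step 2 follows.

\smallskip\noindent\textbf{Step 3.} Corresponding minors of $[I\,|\,Z_J]$ and $[I\,|\,X'_J]$ differ by at most $\frac12$.

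\smallskip
It suffices to consider a square submatrix $Y$ of $Z_J$. The corresponding submatrix of $X'_J$ is $Y+w\mathbf 1^{\mathsf t}$, where $w$ is a subvector of $\tau'$ and $\mathbf 1=(1,\ldots,1)^{\mathsf t}$. The entries of the adjugate of $Y$ lie in $\{0,\pm1\}$, so
\[
\bigl|\det(Y+w\mathbf 1^{\mathsf t})-\det Y\bigr|=\bigl|\mathbf 1^{\mathsf t}\operatorname{adj}(Y)\,w\bigr|\le k^2\varepsilon\le\tfrac12 .
\]

By Step 3 and (i), the minors of $[I\,|\,Z_J]$ are integers of absolute value at most $\frac32$. Thus this matrix is totally unimodular. A circuit of it with $t$ elements extends to $s+1$ columns of rank $s$, and these have exactly $t$ non-zero maximal minors. By Step 3 and (ii), we get $t/2\le\kappa$, that is, $t\le c$. This contradicts the choice of $J$.
\end{proof}

\subsection{Counting a residue class}
If $s\ge1$, then by Lemma~\ref{lem:rounding} the non-zero columns of $[I\,|\,Z]$, taken up to sign, form a configuration with $\Delta=1$ and $\Lambda\le c$. By Lemma~\ref{lem:unimodular}, the vector $x'$ takes at most $1+4cs\le9\kappa r$ values for $x\in X$. This bound is trivial for $s=0$.

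Points of $X$ with the same $x'$ are distinguished by their $m$ coordinates in $I_0$. By (i) and Lemma~\ref{lem:class}, there are at most $(3m+1)^6$ of them. Altogether $|X|\le9\kappa r\,(97\kappa^3)^6$, and Theorem~\ref{thm:reduction} follows.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For real $\Lambda\ge2$, let $\eta(\Lambda)\ge1$ be the smallest number such that
\[
|A|\le\eta(\Lambda)\,r\Lambda(A)
\]
for all configurations $A$ of any rank $r\ge1$ with $\Lambda(A)\le\Lambda$. The function $\eta$ is non-decreasing. By Proposition~\ref{pro:dense} and Corollary~\ref{cor:quadratic}, the density of $A$ is at most $4\Delta(A)\Lambda(A)$. Therefore
\begin{equation}\label{eq:apriori}
\eta(\Lambda)\le2\Lambda .
\end{equation}
Most of this section is devoted to the following estimate.

\begin{proposition}\label{pro:excess}
There is an absolute constant $C_1\ge1$ such that every configuration $A$ of rank $r$ with $\Delta(A)\le\Delta$ satisfies
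\[
|A|\le\binom{r+1}2+C_1\,\eta(2\Delta)\,r\Delta\log^2(2\Delta).
\]
\end{proposition}

The plan is to contract flats that are not unimodular. Each such contraction at least halves $\Delta$, and we have to make sure that it does not destroy too many points.

\subsection{Short circuits in dense configurations}
The following proof is an $\varepsilon$-net argument in the sense of Haussler and Welzl \cite{HW}.

\begin{lemma}\label{lem:girth}
Let $D$ be a dependent configuration of rank $s$ with $\Lambda(D)\le\Lambda$, and let $t$ be the size of a smallest circuit. Then $t\,|D|\le40\,\eta(\Lambda)\,s\Lambda\log\Lambda$.
\end{lemma}

\begin{proof}
Put $\eta=\eta(\Lambda)$ and $p=18\ln\Lambda/t$. If $p\ge1$, the result follows from $|D|\le\eta s\Lambda$. So we assume $p<1$, and in particular $t>6$. We take $s$ points of $D$ as a coordinate basis. Let $R$ be a random set of coordinates that contains each coordinate independently with probability $p$.

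Let $x$ be a point outside the basis, with support $X$. Then $t-1\le|X|<\Lambda$. Consider the family of all sets
\[
\{i\in X: x_i\ne\alpha y_i\}\qquad\text{with }y\in D\text{ and }\alpha\in\Q .
\]
It contains $X$. By Corollary~\ref{cor:quadratic}, applied to a contraction of $D$, the non-zero restrictions $y|_X$ have at most $\Lambda^3$ directions. Each direction contributes at most $|X|$ proper subsets of $X$. So the family has at most $\Lambda^5$ members.

Call $x$ \emph{good} if $R$ meets every member of size at least $t/3$. This fails with probability at most $\Lambda^5e^{-pt/3}\le\frac12$. A good point has non-zero restriction to $R$.

Suppose two distinct good points satisfy $x|_R=\alpha y|_R$. Then $\alpha\ne0$, and $x-\alpha y$ has fewer than $t/3$ non-zero entries in the support of $x$ and fewer than $t/3$ in the support of $y$. This yields a dependent set with fewer than $2t/3+2\le t$ points, which is impossible.

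Thus the good points stay distinct when we contract the basis vectors outside $R$. This contraction has at most $\eta|R|\Lambda$ points. Taking expectations gives $\frac12(|D|-s)\le\eta ps\Lambda$. Since $t\le\Lambda$, we conclude that $t|D|\le36\eta s\Lambda\ln\Lambda+s\Lambda$, and the lemma follows.
\end{proof}

\subsection{The lines through a point}
For real $\Delta\ge1$, put
\[
U(\Delta)=160\,\eta(2\Delta)\,\Delta\log(2\Delta).
\]
The next lemma says that the larger the loss of a point is, the smaller is a non-unimodular flat that we can find through it.

\begin{lemma}\label{lem:flat}
Let $B$ be a configuration of rank $s\le r$ with $\Delta(B)\le\Delta$. Let $a$ be a point with $\loss(a)>s$, and put $\lambda=\max\{1,\loss(a)/r\}$. Then there is a flat $F$ with
\[
\Delta(B\cap F)\ge2\qquad\text{and}\qquad\lambda\dim F\le U(\Delta).
\]
\end{lemma}

\begin{proof}
Put $\eta=\eta(2\Delta)$ and $\ell=\log(2\Delta)$. We choose a splitting $\Gamma=\Z a\oplus\Gamma'$. A line $L$ through $a$ determines a primitive vector $u_L\in\Gamma'$, which we fix among its two signs. We call $L$ \emph{primitive} if all of its points other than $a$ project to $\pm u_L$. For $m\ge1$, let $D_m$ be the set of all $u_L$ such that $L$ is primitive and $q_L-2\ge m$.

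\smallskip\noindent\textbf{Claim 1.} Let $\varnothing\ne D\subseteq D_m$, and let $F$ be the span of $a$ and $D$. Then $m\Lambda(D)\le2\Delta(B\cap F)$.

\smallskip
Let $D$ have rank $d$, and let $u_0,\ldots,u_d\in D$. Up to sign, $B$ contains $(x_i,u_i)$ for at least $m+1$ integers $x_i$. The determinant of these $d+1$ vectors in $\Gamma\cap F$ is $\sum_i\pm x_i\delta_i$, where $\delta_i$ is the determinant of the $u_j$ with $j\ne i$. The largest and the smallest value of this sum differ by at least $m\sum_i|\delta_i|$. This proves the claim.

\smallskip\noindent\textbf{Claim 2.} We have $\loss(a)\le4\eta\ell\Delta r$.

\smallskip
By Claim 1, $D_m$ is empty for $m>\Delta$, and $|D_m|\le2\eta\Delta r/m$. So the primitive lines contribute at most $\sum_m|D_m|\le2\eta\ell\Delta r$ to \eqref{eq:loss}.

Next choose a maximal family of points $b_1,\ldots,b_k$ whose projections to $\Gamma'$ are independent and not primitive. The flat spanned by $a,b_1,\ldots,b_k$ contains all other lines through $a$. These vectors have determinant at least $2^k$ in absolute value, so $k+1\le\ell$. By Corollary~\ref{cor:quadratic}, the flat has at most $\Delta(k+1)^2\le\ell\Delta r$ points. Claim 2 follows.

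\smallskip
If some line $L$ through $a$ has $\Delta(B\cap L)\ge2$, then $F=L$ is the desired flat by Claim 2. Otherwise all lines through $a$ are primitive and have at most three points. Then $|D_1|=\loss(a)-1\ge s$, while $D_1$ has rank less than $s$. Choose a smallest circuit in $D_1$, with $t\ge3$ elements, and let $F$ be the span of this circuit and $a$.

Then $\dim F=t$, and Claim 1 gives $t\le2\Delta(B\cap F)$. Hence $\Delta(B\cap F)\ge2$ and $t\le2\Delta\le U(\Delta)$. Finally, $\Lambda(D_1)\le2\Delta$, so Lemma~\ref{lem:girth} shows
\[
t\loss(a)\le2t\,|D_1|\le160\,\eta\ell\Delta r=U(\Delta)\,r.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{pro:excess}}
For a configuration $B$ of rank $s$, put $x(B)=|B|-\binom{s+1}{2}$. Then
\[
x(B)-x(B/a)=\loss(a)-s .
\]
We fix $r$ and write $U=U(\Delta)$.

\smallskip\noindent\textbf{Claim.} Let $A$ have rank at most $r$, and let $\Delta(A)\le\Delta$. Then either $x(A)\le0$, or $A$ has a contraction $A'$ with
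\[
\Delta(A')\le\Delta/2\qquad\text{and}\qquad x(A)\le x(A')+2Ur\log(2U).
\]

We first contract points whose loss is at most the current rank, for as long as there are any. This does not decrease $x$. If we reach rank zero, then $x(A)\le0$. Otherwise we reach a contraction and a point to which Lemma~\ref{lem:flat} applies.

We now proceed in phases. A phase begins with a contraction $B$ of $A$, a number $\lambda$ and a flat $F$ as in Lemma~\ref{lem:flat}. We contract points in the image of $F$ one after another, provided that the loss of the next point in the current configuration is at most $2\lambda r$. If we meet a point of larger loss, we do not contract it. Instead we apply Lemma~\ref{lem:flat} to it and begin a new phase.

During one phase, $x$ drops by at most $2\lambda r\dim F\le2Ur$. The number $\lambda$ more than doubles from one phase to the next, and it always lies in $[1,U]$. So there are at most $\log(2U)$ phases. In the last one, all of $F$ is contracted. Lemma~\ref{lem:minor} shows that $A'=B/F$ satisfies $\Delta(A')\le\Delta(B)/2$, which proves the claim.

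For $\Delta\ge2$ we have $U(\Delta/2)\le U(\Delta)/2$. Iterating the claim thus yields
\[
x(A)\le4Ur\log(2U).
\]
By \eqref{eq:apriori}, $\log(2U)$ is at most a constant multiple of $\log(2\Delta)$. This proves Proposition~\ref{pro:excess}.

\subsection{Proof of Theorems~\ref{thm:circuits} and~\ref{thm:main}}
Fix $\Lambda\ge2$, and put $\eta=\eta(\Lambda)$ and $\kappa=\lceil8C_1\log^2\Lambda\rceil$. Let $A$ be a configuration of density $h$ with $\Lambda(A)\le\Lambda$.

\smallskip
\emph{Case 1.} If $\Lambda(A)\le\kappa\Delta(A)$, then Theorem~\ref{thm:reduction} gives $h\le C\kappa^{19}\Lambda(A)$.

\smallskip
\emph{Case 2.} Suppose $\Delta(A)<\Lambda(A)/\kappa$. By Proposition~\ref{pro:dense}, there is a minor of rank $t\le\Lambda(A)-1$ and density at least $h/4$. We apply Proposition~\ref{pro:excess} to this minor with $\Delta=\Delta(A)$. Since $2\Delta(A)\le\Lambda$, we obtain
\[
h\le2(t+1)+4C_1\eta\,\Delta(A)\log^2\Lambda\le\Bigl(2+\frac\eta2\Bigr)\Lambda(A).
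\]

Taking the supremum over $A$ gives $\eta\le\max\{C\kappa^{19},\,2+\eta/2\}$. As $\eta$ is finite by \eqref{eq:apriori}, it follows that
\[
\eta(\Lambda)=O(\log^{38}\Lambda).
\]
This is Theorem~\ref{thm:circuits}. Inserting it into Proposition~\ref{pro:excess} proves Theorem~\ref{thm:main}.

\end{document}
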